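\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\ep}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\emb}{\mathrm{emb}}

\title{A Sharper Notion of Spread Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spiro proved that a uniform hypergraph which is spread with parameter $q$ across $\ell$ scales has threshold $O(\ell q)$. We replace the number of scales by a sum $D$ to which each scale may contribute arbitrarily little, and we prove that the threshold is at most $(1+\ep)q+O_\ep(Dq)$. This implies Spiro's theorem without uniformity and with an exponentially small error probability, and it gives the optimal leading constant when $D=o(1)$. As applications, we extend the Johansson--Kahn--Vu bound for strictly balanced graph factors to all graphs of bounded degree, and we show that regular spanning graphs satisfying a weak local expansion condition have a sharp threshold at their expectation threshold.
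\end{abstract}

\section{Introduction}
All of our hypergraphs are finite and non-empty, and they may have repeated edges. Given a hypergraph $\cH$ on $V$ and $A\sub V$, let $d(A)$ count the edges which contain $A$, and put $\nu(A)=d(A)/|\cH|$. Then $\cH$ is \textit{$q$-spread} if $\nu(A)\le q^{|A|}$ for every $A$, and it is \textit{$r$-bounded} if no edge has more than $r$ vertices. A \textit{$p$-random} subset keeps each element independently with probability $p$, and $W_p$ denotes a $p$-random subset of $V$. Logarithms are natural unless a base is shown.

Building on Alweiss, Lovett, Wu, and Zhang~\cite{ALWZ}, Frankston, Kahn, Narayanan, and Park~\cite{FKNP} showed that spreadness controls thresholds up to a logarithm. We state their theorem with the error term found in Bell~\cite{Bell}.

\begin{thm}[\cite{Bell,FKNP}]\label{thm:FKNP}
There is an absolute constant $K_0$ such that if $\cH$ is $r$-bounded and $q$-spread, $0<\eta\le 1/2$, and $K_0q\log(r/\eta)\le p\le 1$, then $W_p$ contains an edge of $\cH$ with probability at least $1-\eta$.
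\end{thm}

Kahn, Narayanan, and Park~\cite{KNP} removed the logarithm for squares of Hamiltonian cycles, and Spiro~\cite{Spiro} found a condition covering both results. For integers $r_1>\cdots>r_\ell>r_{\ell+1}=1$, an $r_1$-bounded hypergraph is \textit{$(q;r_1,\ldots,r_\ell,1)$-spread} if, whenever $d(A)>0$, $r_i\ge|A|\ge r_{i+1}$ and $j\ge r_{i+1}$, at most $q^j|\cH|$ edges meet $A$ in $j$ or more vertices.

\begin{thm}[\cite{Spiro}]\label{thm:Spiro}
There is an absolute constant $K_0$ such that if $\cH$ is $r_1$-uniform and $(q;r_1,\ldots,r_\ell,1)$-spread and $C\ge K_0$, then a uniformly random set of $C\ell q|V|$ vertices contains an edge of $\cH$ with probability at least $1-K_0/(C\ell)$.
\end{thm}

See \cite{KMP,VZ} for recent applications and \cite{DP} for a related criterion. The proofs of these theorems proceed in rounds, each of which spends a fresh random set of density at least $q$. This loses a constant factor even when two rounds suffice. Zhukovskii~\cite{Zhuk} overcame this loss for squares of Hamiltonian cycles by rearranging pieces of the cycles between rounds. We show that it can be avoided for general hypergraphs, by letting each round reuse the vertices that have already been chosen.

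Our hypothesis is stated in terms of the second moment quantity
\[\Lambda_q(A):=\sum_{U\sub A}\nu(U)q^{-|U|}=\E\big[(1+1/q)^{|A\cap S|}\big],\]
where here and below $S$ is a uniformly random edge of $\cH$.

\begin{defn}\label{def:smooth}
Let $q>0$ and $0<\del_0,\ldots,\del_k\le 1$, and put $\del_i=\del_k$ for $i>k$. A hypergraph $\cH$ is \textit{$(q;\del_0,\ldots,\del_k)$-smooth} if each edge has fewer than $2^{k+1}$ vertices and every set $A$ with $d(A)>0$ satisfies
\begin{equation}\label{eq:smooth}
\Lambda_q(A)\le e^{\del_i|A|}\qquad\text{whenever }2^i\le|A|<2^{i+1}.
\end{equation}
For a positive integer $s$, we add the words \textit{of order $s$} if \eqref{eq:smooth} holds for every $A$ whose subsets of size at most $s$ all have positive degree.
\end{defn}

It will turn out that passing the scale $2^i$ costs a density of about $\del_iq$. For $0<\del\le1$ we write
\[\hat\del:=\del\log\log(16/\del).\]
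We first compare the definition with the two earlier ones.

\begin{prop}\label{prop:compare}
Let $\cH$ be a hypergraph.
\begin{itemize}
\item[(a)] If $\cH$ is $r$-bounded and $q$-spread, then for each $0<\del\le 1$ it is $(q/\del;\del,\ldots,\del)$-smooth of order $1$, with $k=\lfloor\log_2r\rfloor$.
\item[(b)] If $\cH$ is $(q;r_1,\ldots,r_\ell,1)$-spread with $q\le 1/2$, then it is $(4q;\del_0,\ldots,\del_k)$-smooth for some numbers $\del_i$ with $\sum_{i=0}^k\hat\del_i=O(\ell)$.
\end{itemize}
\end{prop}
\begin{proof}
Part (a) holds because $\Lambda_{q/\del}(A)\le(1+\del)^{|A|}$ for all $A$.

For (b), let $m(a)$ be the largest of $r_2,\ldots,r_{\ell+1}$ which is at most $a$. Suppose $d(A)>0$ and $|A|=a\ge1$, and put $m=m(a)$ and $N=|A\cap S|$. Then $\Pr[N\ge i]\le q^i$ for all $i\ge m$. The case $i=a$ shows that $\cH$ is $q$-spread. For $j\ge m$ we have
\[\sum_{U\sub A,\ |U|=j}\nu(U)=\E\binom Nj=\sum_{i\ge j}\binom{i-1}{j-1}\Pr[N\ge i]\le\Big(\frac q{1-q}\Big)^j\le(2q)^j.\]
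So the sets $U$ with $|U|\ge m$ contribute at most $1$ in total to $\Lambda_{4q}(A)$, and every other set contributes at most $1$. Hence
\[\Lambda_{4q}(A)\le\sum_{j\le m}\binom aj\le(ea/m)^m=e^{a\cdot u\log(e/u)},\qquad u=m/a.\]
The function $u\log(e/u)$ increases to $1$ on $(0,1]$. We may therefore take $k=\lfloor\log_2r_1\rfloor$ and $\del_i=u_i\log(e/u_i)$, where $u_i=\min\{1,m(2^{i+1})/2^i\}$. Now $\hat\del_i=O(\sqrt{u_i})$, and each of the $\ell$ possible values of $m(2^{i+1})$ contributes at most a bounded geometric series to $\sum_i\sqrt{u_i}$.
\end{proof}

Our main result is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $K_0$ such that the following holds for all $0<\ep\le1$ and $0<\eta<1$. Let $\cH$ be $(q;\del_0,\ldots,\del_k)$-smooth, let $\del_*=\max_i\del_i$, and let $p\le1$. If
\begin{equation}\label{eq:main}
p\ge(1+\ep)q+\frac{K_0\log(2/\ep)}{\ep}\,q\Big(\sum_{i=0}^k\hat\del_i+\hat\del_*\log\frac1\eta\Big),
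\end{equation}
then $W_p$ contains an edge of $\cH$ with probability at least $1-\eta$. If $\cH$ is $(q;\del_0,\ldots,\del_k)$-smooth of order $s$, then it suffices that
\begin{equation}\label{eq:mainS}
p\ge(1+\ep)q+\frac{K_0\log(s+1)}{\ep}\,q\Big(\sum_{i=0}^k\del_i+\del_*\log\frac1\eta\Big).
\end{equation}
\end{thm}

In particular the threshold is at most $(1+o(1))q$ if $\sum\hat\del_i=o(1)$, or if the order is bounded and $\sum\del_i=o(1)$. In Section~\ref{sec:con} we show that the latter condition cannot be relaxed to $\sum\del_i\le c$ for any constant $c>0$. We do not know whether the factor $\log\log(16/\del)$ in \eqref{eq:main} is necessary.

By Proposition~\ref{prop:compare}(a), Theorem~\ref{thm:main} contains Theorem~\ref{thm:FKNP}. Part (b) gives the following strengthening of Theorem~\ref{thm:Spiro}. It needs neither uniformity nor the side conditions of the non-uniform version \cite[Theorem 3.1]{Spiro}, and its error term is optimal up to the value of $K_0$.

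\begin{cor}\label{cor:Spiro}
There is an absolute constant $K_0$ such that the following holds. If $\cH$ is $(q;r_1,\ldots,r_\ell,1)$-spread, $C\ge K_0$, and $W$ is a uniformly random subset of $V$ of a given size which is at least $C\ell q|V|$, then
\[\Pr[W\text{ contains an edge of }\cH]\ge1-e^{-C\ell/K_0}.\]
\end{cor}

We give two applications in which the $\del_i$ tend to zero. The first produces fractional powers of the logarithm.

\begin{thm}\label{thm:bounded}
For every $\Delta$ there is a constant $K$ such that the following holds for $n\ge3$. Let $F$ be a graph on $n$ vertices with maximum degree at most $\Delta$, and suppose that
\[p\ge K\big(n^{1-v(J)}\log n\big)^{1/e(J)}\]
for every connected $J\sub F$ with at least one edge. Then $G_{n,p}$ contains a copy of $F$ with probability at least $1-1/n$.
\end{thm}

Theorem~\ref{thm:FKNP} gives this with $\log n$ in place of $(\log n)^{1/e(J)}$. Special cases of Theorem~\ref{thm:bounded} include the theorem of Johansson, Kahn, and Vu~\cite{JKV} on factors of strictly balanced graphs and the main result of \cite{KNP}.

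The second application locates sharp thresholds. For a graph $F$ on $n$ vertices, let $p_E(F)$ be the least $p$ such that every subgraph of $F$ has at least one copy in $G_{n,p}$ in expectation.

\begin{thm}\label{thm:regular}
Fix $\Delta\ge3$ and $\ep>0$, and let $m=m(n)$ satisfy $m/\log\log n\to\infty$. Let $F$ be a $\Delta$-regular graph on $n$ vertices in which at least $\Delta+1$ edges leave each vertex set $X$ with $2\le|X|\le m$. Then the probability that $G_{n,p}$ contains a copy of $F$ tends to $1$ if $p\ge(1+\ep)p_E(F)$, and it tends to $0$ if $p\le(1-\ep)p_E(F)$.
\end{thm}

The closest earlier work is that of Zhukovskii~\cite{Zhuk}. He determined the threshold up to a constant factor when $m=\Omega(\log n)$. He also determined it asymptotically for graphs which have few symmetries and either stronger expansion or a cyclic structure, including the square of a Hamiltonian cycle. Theorem~\ref{thm:regular} requires none of these extra assumptions.

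\section{Proof of Theorem~\ref{thm:main}}
We use fragments as in \cite{ALWZ,FKNP}, and we start from the minimal fragments of Park and Pham~\cite{PP}. Comparing a planted random set with an unplanted one is the viewpoint of Mossel, Niles-Weed, Sun, and Zadik~\cite{MNSZ}. The new ingredient is the way fragments are chosen and counted after the first round. This step is in the spirit of the container lemmas of Campos and Samotij~\cite{CS}, which also rest on the fact that conditioning on a fairly likely event can bias only a few vertices.

Throughout this section we fix $q$ and $\ep$ and put $t=\ep/4$, so that $e^{2t}\le1+\ep\le2$. We also fix $s\in\{1,2,\ldots,\infty\}$ and call a set \textit{admissible} if all of its subsets of size at most $s$ have positive degree. The case $s=\infty$, where admissible means $d(A)>0$, will give \eqref{eq:main}.

\subsection{The Main Lemma}
Let $\cF$ be the family of subsets of $V$ which contain an edge. A \textit{fragment} of a pair $(S,W)$ is a set $B\sub S\sm W$ with $W\cup B\in\cF$. Earlier arguments track the size of a fragment. We track how hard it is to guess $B$ from the union $W\cup B$.

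\begin{defn}
We say that $\cH$ is \textit{$(p,x,\theta)$-decodable} if one can assign to each $Z\in\cF$ a list $\cL(Z)$ of subsets of $Z$ so that
\begin{equation}\label{eq:list}
\sum_{B\in\cL(Z)}\nu(B)(e^t/p)^{|B|}\le e^x\qquad\text{for all }Z\in\cF,
\end{equation}
and so that, for independent $S$ and $W_p$, the pair $(S,W_p)$ is good with probability at least $1-\theta$. Here $(S,W)$ is \textit{good} if it has a fragment $B$ with $B\in\cL(W\cup B)$.
\end{defn}

Given such lists, fix one such fragment $B=B(S,W)$ for each good pair. For $B_0\in\cL(Z)$, the event that $B=B_0$ and $W_p\cup B=Z$ requires both $B_0\sub S$ and $W_p=Z\sm B_0$. Its probability is therefore at most $\nu(B_0)p^{-|B_0|}\Pr[W_p=Z]$. Summing over $B_0$ and $Z$, we find that every $f:\cF\to[0,\infty)$ satisfies
\begin{equation}\label{eq:switch}
\E\big[\one_{\mathrm{good}}\,e^{t|B|}f(W_p\cup B)\big]\le e^x\,\E\big[\one_{W_p\in\cF}\,f(W_p)\big].
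\end{equation}

The main lemma halves $x$ while increasing $p$ only slightly. The idea is as follows. After we add a few random vertices, \eqref{eq:switch} shows that $W\cup B$ has a reasonable chance of staying in $\cF$ when the same proportion of its vertices is deleted at random. Consequently few of its vertices have a large effect on this chance. We choose a new fragment consisting only of such vertices, and these can be recognized from the union alone.

For $0<\del\le1$ define
\[\gamma(\del)=\begin{cases}\log(s+1)&\text{if }s<\infty,\\ \log\big(e^2t^{-1}\log(e/\del)\big)&\text{if }s=\infty.\end{cases}\]

\begin{lem}\label{lem:main}
Let $x\ge2$ and $0<\del\le1$. Suppose that $\Lambda_q(A)\le e^{|A|}$ for all admissible $A$, and that $\Lambda_q(A)\le e^{x/4}$ for all admissible $A$ with $|A|<x/(8\del)$. Let $p\ge(1+\ep)q$ and
\[p'=p+3000\,q\del\gamma(\del)/t\le1.\]
If $\cH$ is $(p,2x,\theta)$-decodable, then it is $(p',x,\theta+e^{-x})$-decodable.
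\end{lem}
\begin{proof}
Put
\[\gamma=\gamma(\del),\qquad b=\frac x{8\del},\qquad\sigma=1-\frac p{p'},\qquad\zeta=\frac{e^{2t}q}{p'},\]
and note that $\gamma\ge t$ and $\zeta\le1$. For $Z\sub V$, let $\pi(Z)$ be the probability that a $(1-\sigma)$-random subset of $Z$ lies in $\cF$. Thus $\pi(Z)>0$ exactly when $Z\in\cF$. We call $Z$ \textit{robust} if $\pi(Z)\ge e^{-3\gamma x/t}$.

We next give each $B\sub V$ a price $c(B)$. If $s<\infty$, let $c(B)=(s+1)^{|B|}$. If $s=\infty$, put $\rho=\del/e$ and $\alpha=1/\log(e/\del)$, so that $\alpha\le1$ and $\rho^\alpha=1/e$, and let
\[w(B)=\sum_{U\sub B}\nu(U)q^{-|U|}\rho^{|B\sm U|},\qquad c(B)=\Big(\frac e{\alpha t}\Big)^{|B|}w(B)^\alpha.\]
We have $w(B)\ge\rho\,w(B\sm\{v\})$ for $v\in B$, and $w(B)\le\Lambda_q(B)$. So in both cases
\begin{equation}\label{eq:price}
c(\emptyset)=1,\qquad c(B)\ge2c(B\sm\{v\})\ \text{ for }v\in B,\qquad c(B)\le e^{\gamma|B|}\ \text{ if }d(B)>0.
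\end{equation}
For $Z\in\cF$, we say that $B\sub Z$ is \textit{stable in $Z$} if
\begin{equation}\label{eq:stable}
\frac{\pi(Z\sm R)}{\pi(Z)}\le\frac{c(B\sm R)}{c(B)}\qquad\text{for all }R\sub B.
\end{equation}
The new list $\cL'(Z)$ consists of all the stable sets if $Z$ is robust, and it is empty otherwise.

\begin{claim}
With probability at least $1-\theta-e^{-x}$, the pair $(S,W_{p'})$ is good for the lists $\cL'$.
\end{claim}
\begin{proof}
Write $W_{p'}=W_p\cup W'$, where $W'$ is a $\frac{p'-p}{1-p}$-random set independent of $(S,W_p)$. Given $W_{p'}$, the set $W_p$ is a $(1-\sigma)$-random subset of it, and so it lies in $\cF$ with probability $\pi(W_{p'})$. Applying \eqref{eq:switch} to the old lists with $f(Z)=\E[1/\pi(Z\cup W')]$ gives
\[\E\Big[\one_{\mathrm{good}}\,\frac{e^{t|B|}}{\pi(W_{p'}\cup B)}\Big]\le e^{2x}\,\E\Big[\frac{\one_{W_p\in\cF}}{\pi(W_{p'})}\Big]\le e^{2x},\]
where terms with a vanishing indicator are read as zero. By Markov's inequality, with probability at least $1-\theta-e^{-x}$ the pair $(S,W_p)$ is good for the old lists and
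\[t|B|+\log\frac1{\pi(W_{p'}\cup B)}\le3x.\]
Suppose this happens. Choose $B'\sub S\sm W_{p'}$ maximizing $\pi(W_{p'}\cup B')/c(B')$, and let $Z=W_{p'}\cup B'$. Comparing $B'$ with $B\sm W_{p'}$ and using \eqref{eq:price}, we get
\[\pi(Z)\ge\frac{\pi(Z)}{c(B')}\ge\pi(W_{p'}\cup B)e^{-\gamma|B|}\ge e^{-3\gamma x/t}.\]
So $Z$ is robust, and in particular $B'$ is a fragment. Comparing $B'$ with its own subsets shows that it is stable in $Z$.
\end{proof}

It remains to verify \eqref{eq:list} for the new lists. Fix a robust set $Z$ and define
\[A_Z=\{v\in Z:\pi(Z\sm\{v\})\le\pi(Z)/2\}.\]
By \eqref{eq:price} and \eqref{eq:stable}, every stable set is contained in $A_Z$. Let $Y$ be a $(1-\sigma)$-random subset of $Z$.

\begin{claim}\label{cl:small}
We have $\zeta|A_Z|\le b/7$, and every admissible $A\sub A_Z$ satisfies $\Lambda_{q/\zeta}(A)\le e^{x/2}$.
\end{claim}
\begin{proof}
For $v\in A_Z$ we have $\Pr[v\notin Y\mid Y\in\cF]=\sigma\pi(Z\sm\{v\})/\pi(Z)\le\sigma/2$. By Jensen's inequality,
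\[e^{-\sigma|A_Z|/2}\le\E\big[e^{-|A_Z\sm Y|}\bigm|Y\in\cF\big]\le\frac{\E[e^{-|A_Z\sm Y|}]}{\pi(Z)}\le\frac{e^{-(1-1/e)\sigma|A_Z|}}{\pi(Z)}.\]
As $1/2-1/e>1/8$, this gives $\sigma|A_Z|\le8\log(1/\pi(Z))\le24\gamma x/t$. Since $\sigma p'=3000q\del\gamma/t$, we obtain
\[\zeta|A_Z|\le\frac{24e^{2t}x}{3000\del}\le\frac{384}{3000}\,b\le\frac b7.\]

For the second statement, let $A'$ be a $\zeta$-random subset of $A$, so that $\Lambda_{q/\zeta}(A)=\E[\Lambda_q(A')]$. The set $A'$ is admissible. Hence $\Lambda_q(A')\le e^{x/4}$ if $|A'|<b$, and $\Lambda_q(A')\le e^{|A'|}\le e^{2|A'|-b}$ otherwise. Therefore
\[\Lambda_{q/\zeta}(A)\le e^{x/4}+e^{(e^2-1)\zeta|A|-b}\le e^{x/4}+1\le e^{x/2},\]
where the last step uses $x\ge2$.
\end{proof}

The set $A_Z$ itself need not be admissible. To deal with this, sample $Y$ conditioned on $Y\in\cF$, and let $T$ be an edge inside $Y$ chosen by any fixed rule. If $T$ avoids a set $R\sub Z$, then $Y\sm R\in\cF$. Hence
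\begin{equation}\label{eq:avoid}
\Pr[T\cap R=\emptyset]\le\pi(Z\sm R)/\pi(Z).
\end{equation}

Suppose first that $s<\infty$, and let $A\sub A_Z$ be the union of the stable sets. By \eqref{eq:stable} and \eqref{eq:avoid}, each vertex of $A$ is missed by $T$ with probability at most $1/(s+1)$. So any set of at most $s$ vertices of $A$ lies in an edge, which means that $A$ is admissible. As $e^t/p'\le\zeta/q$, Claim~\ref{cl:small} gives
\[\sum_{B\in\cL'(Z)}\nu(B)(e^t/p')^{|B|}\le\Lambda_{q/\zeta}(A)\le e^x.\]

Now suppose that $s=\infty$. For a stable set $B$, consider the positive random variable
\[X_B=\rho^{|B\sm T|}\,w(B\cap T)/w(B).\]
By \eqref{eq:stable} and \eqref{eq:avoid} we have $\Pr[B\sm T=R]\le c(B\sm R)/c(B)$ for each $R\sub B$, so
\[\E[X_B^{-\alpha}]\le\sum_{R\sub B}\frac{c(B\sm R)}{c(B)}\,e^{|R|}\Big(\frac{w(B)}{w(B\sm R)}\Big)^\alpha=\sum_{R\sub B}(\alpha t)^{|R|}\le e^{\alpha t|B|}.\]
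Since $y\mapsto y^{-\alpha}$ is convex, it follows that $\E[X_B]\ge e^{-t|B|}$. Using $\nu(B)q^{-|B|}\le w(B)$, we deduce that
\[\nu(B)(e^t/p')^{|B|}\le\zeta^{|B|}w(B)e^{-t|B|}\le\zeta^{|B|}w(B)\E[X_B]=\E\Big[\sum_{U\sub B\cap T}\nu(U)(\zeta/q)^{|U|}(\rho\zeta)^{|B\sm U|}\Big].\]
The distribution of $T$ does not depend on $B$, and $A_Z\cap T$ is always admissible. Summing the right side over all $B\sub A_Z$ and applying Claim~\ref{cl:small}, we conclude that
\[\sum_{B\in\cL'(Z)}\nu(B)(e^t/p')^{|B|}\le\E\big[\Lambda_{q/\zeta}(A_Z\cap T)\big](1+\rho\zeta)^{|A_Z|}\le e^{x/2+\del b}\le e^x.\qedhere\]
\end{proof}

\subsection{Auxiliary Lemmas}
The iteration starts from the observation of Park and Pham~\cite{PP} that a minimal fragment lies in every edge inside the union.

\begin{lem}\label{lem:start}
If $\Lambda_q(T)\le e^x$ for every edge $T$ and $(1+\ep)q\le p\le1$, then $\cH$ is $(p,x,0)$-decodable.
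\end{lem}
\begin{proof}
For each $Z\in\cF$ fix an edge $T_Z\sub Z$, and let $\cL(Z)$ consist of all subsets of $T_Z$. Then \eqref{eq:list} holds because $e^t/p\le1/q$. Every pair $(S,W)$ has the fragment $S\sm W$, so it has an inclusion-minimal fragment $B$. With $Z=W\cup B$, the set $T_Z\sm W\sub B$ is also a fragment. It must equal $B$, and so $B\in\cL(Z)$.
\end{proof}

The iteration ends with the case $f=1$ of \eqref{eq:switch}, which we record as a lemma.

\begin{lem}\label{lem:end}
If $\cH$ is $(p,x,\theta)$-decodable, then $\Pr[W_p\in\cF]\ge(1-\theta)e^{-x}$.
\end{lem}

This only yields a constant probability, which we amplify by the tensor power trick. Let $\cH^M$ be the hypergraph on $M$ disjoint copies of $V$ whose edges are formed by choosing one edge of $\cH$ in each copy.

\begin{lem}\label{lem:power}
Let $M$ be a positive integer.
\begin{itemize}
\item[(a)] If $\Lambda_q(A)\le e^{\del|A|}$ for all admissible sets of $\cH$, then the same is true of $\cH^M$.
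\item[(b)] If $\cH$ is $(p,x,\theta)$-decodable, then $\cH^M$ is $(p,Mx,M\theta)$-decodable.
\end{itemize}
\end{lem}
\begin{proof}
Both $\nu$ and $\Lambda_q$ are multiplicative over the copies, and an admissible set of $\cH^M$ meets each copy in an admissible set of $\cH$. This gives (a). For (b), let the list of $Z_1\cup\cdots\cup Z_M$ consist of the sets $B_1\cup\cdots\cup B_M$ with $B_j\in\cL(Z_j)$ for all $j$. The sum in \eqref{eq:list} then factorizes, and a pair is good whenever its $M$ restrictions are.
\end{proof}

\subsection{Putting the Pieces Together}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h(\del)=\hat\del$ if $s=\infty$ and $h(\del)=\del$ otherwise. In both cases $h(\del)/\sqrt\del$ is increasing on $(0,1]$. An application of Lemma~\ref{lem:main} raises the density by at most $Kqh(\del)$, where $K=O(\ep^{-1}\log(2/\ep))$ if $s=\infty$ and $K=O(\ep^{-1}\log(s+1))$ otherwise. The estimates below show that every density we use is at most $p$, and hence at most $1$. Put $m=\lceil\log_2(3/\eta)\rceil$ and $M=2^m$.

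\begin{claim}
The hypergraph $\cH$ is $(p_1,4M,2e^{-4M})$-decodable for some $p_1$ with
\[(1+\ep)q\le p_1\le(1+\ep)q+4Kq\sum_{i=0}^kh(\del_i).\]
\end{claim}
\begin{proof}
Call $x$ \textit{large} if $\del_i2^{i+1}\le x/4$ for all $i\le k$. If $x$ is not large, let $i(x)$ be the least index for which this fails, and put
\[\del(x)=x/2^{i(x)+3}<\del_{i(x)}.\]
By \eqref{eq:smooth} and the minimality of $i(x)$, every admissible $A$ with $|A|<2^{i(x)}=x/(8\del(x))$ has $\Lambda_q(A)\le e^{x/4}$. Also $\Lambda_q(A)\le e^{|A|}$ for every admissible $A$. So for $x\ge 2$ we may apply Lemma~\ref{lem:main} with $x$ and $\del(x)$.

Let $x_0$ be the least large power of two with $x_0\ge4M$. By Lemma~\ref{lem:start}, $\cH$ is $((1+\ep)q,x_0,0)$-decodable. If $x_0>4M$, apply Lemma~\ref{lem:main} for $x=x_0/2,x_0/4,\ldots,4M$ in turn. The errors $e^{-x}$ sum to at most $2e^{-4M}$. For each $i$, the values $\del(x)$ with $i(x)=i$ are distinct powers of two below $\del_i$. Thus the corresponding values $h(\del(x))$ sum to at most $h(\del_i)\sum_{j\ge0}2^{-j/2}\le4h(\del_i)$.
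\end{proof}

By Lemma~\ref{lem:power}, $\cH^M$ is $(p_1,2^{2m+2},2Me^{-4M})$-decodable, and its admissible sets satisfy $\Lambda_q(A)\le e^{\del_*|A|}$. We may therefore apply Lemma~\ref{lem:main} to $\cH^M$ with $\del=\del_*$ and $x=2^{2m+1},2^{2m},\ldots,2$. This shows that $\cH^M$ is $(p_2,2,\theta)$-decodable, where
\[p_2\le p_1+(2m+1)Kqh(\del_*),\qquad\theta\le2Me^{-4M}+2e^{-2}<1/2.\]
Since $2m+1\le7+3\log(1/\eta)$, we have $p_2\le p$ when $K_0$ is large enough. Lemma~\ref{lem:end} for $\cH^M$ now gives $\Pr[W_{p_2}\in\cF]^M\ge e^{-2}/2\ge e^{-3}$. Hence
\[\Pr[W_p\in\cF]\ge e^{-3/M}\ge1-\eta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Spiro}]
Let $p=|W|/|V|\ge C\ell q$. If $K_0$ is large, then $q\le1/2$, and Proposition~\ref{prop:compare}(b) together with Theorem~\ref{thm:main} for $\ep=1$ gives $\Pr[W_p\notin\cF]\le e^{-2C\ell/K_0}$. The integer $|W|$ is the mean of $|W_p|$, and hence also its median. By monotonicity,
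\[\Pr[W\notin\cF]\le2\Pr[W_p\notin\cF]\le e^{-C\ell/K_0}.\qedhere\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:bounded} and \ref{thm:regular}}
Let $F$ be a graph on $n$ vertices with maximum degree at most $\Delta$, and let $\cH$ be the hypergraph on $E(K_n)$ whose edges are the copies of $F$. We view each $U\sub E(K_n)$ as a graph without isolated vertices, having $|U|$ edges, $v(U)$ vertices and $\kappa(U)$ components. Connected graphs are assumed to have at least one edge. Let $N(U,G)$ count the copies of $U$ in $G$, and let $\emb(U,F)$ count the injective homomorphisms from $U$ to $F$. Writing $v=v(U)$ and $(n)_v=n(n-1)\cdots(n-v+1)$, we have
\begin{equation}\label{eq:nu}
\nu(U)=\frac{N(U,F)}{N(U,K_n)}=\frac{\emb(U,F)}{(n)_v}\le(e\Delta)^vn^{\kappa(U)-v}.
\end{equation}
Here we used $(n)_v\ge(n/e)^v$ and embedded each component along a spanning tree.

We also use a standard encoding. Let $G$ have maximum degree at most $\Delta$, and let $J\sub G$ be connected and contain a given vertex. Explore $J$ from this vertex by breadth-first search, and at each vertex write $\Delta$ bits recording which of its incident edges belong to $J$. This identifies $J$ by a string of length $\Delta v(J)$ with exactly $2|J|$ ones. In particular, at most $2^{\Delta v}$ such graphs have $v$ vertices.

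\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
We may assume that $F$ has an edge. Let $C=(4e\Delta2^\Delta)^2$ and $q=C\max_J(n^{1-v(J)}\log n)^{1/|J|}$, with the maximum over connected $J\sub F$. Suppose that all subsets of $A$ of size at most $\Delta+1$ have positive degree in $\cH$. Then the graph $A$ has maximum degree at most $\Delta$. If $U\sub A$ has $\nu(U)>0$, then each component $J$ of $U$ embeds in $F$. So \eqref{eq:nu} and $|J|\ge v(J)/2$ give
\[\nu(U)q^{-|U|}\le\prod_J\frac{(e\Delta)^{v(J)}C^{-|J|}}{\log n}\le\prod_J\frac{(4\cdot2^\Delta)^{-v(J)}}{\log n}.\]
Each $U$ is determined by its set of components, and $A$ has at most $2|A|$ vertices. Hence
\[\log\Lambda_q(A)\le\sum_{J\sub A\text{ connected}}\frac{(4\cdot2^\Delta)^{-v(J)}}{\log n}\le\frac{2|A|}{\log n}\sum_{v\ge2}4^{-v}\le\frac{|A|}{\log n}.\]
Thus $\cH$ is $(q;\del,\ldots,\del)$-smooth of order $\Delta+1$, with $\del=1/\log n$ and $k=O(\log n)$. For $\ep=1$ and $\eta=1/n$, the right side of \eqref{eq:mainS} is $O_\Delta(q)$.
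\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
By decreasing $m$, we may assume that $m\le\sqrt{\log n}$. Write $p_E=p_E(F)$, which is the maximum of $N(U,K_n)^{-1/|U|}$ over non-empty $U\sub F$. Taking $U=F$ shows that $p_E\ge n^{-2/\Delta}$. For $U\sub F$ define
\[\omega(U)=\nu(U)p_E^{-|U|},\qquad\partial(U)=\Delta v(U)-2|U|,\]
and note that $\omega(U)\le N(U,F)$ by \eqref{eq:nu}. By hypothesis, a connected $J\sub F$ with $v(J)\le m$ has $\partial(J)\ge\Delta+1$. As $\partial$ is non-negative and additive over components,
\begin{equation}\label{eq:components}
\kappa(U)\le\frac{v(U)}m+\frac{\partial(U)}{\Delta+1}.
\end{equation}
Put $\beta=2\Delta(\Delta+1)/m$. Call a non-empty $U\sub F$ \textit{dense} if $\partial(U)\le\beta v(U)$, and \textit{sparse} otherwise. By \eqref{eq:components}, a dense graph has $\Omega(m)$ vertices and $o(n)$ components. Let
\[\lambda=e\Delta n^{-1/m}=o(\log^{-2}n),\qquad\tau=\beta\log(e\Delta/\beta)=o(1).\]

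\begin{claim}\label{cl:graphs}
The following hold for large $n$.
\begin{itemize}
\item[(a)] Every sparse $U$ has $\omega(U)\le\lambda^{v(U)}$.
\item[(b)] Each vertex of $F$ lies in at most $e^{\tau v}$ connected dense graphs $J$ with $v$ vertices, and each such graph has $\omega(J)\le ev\,e^{\tau v}$.
\item[(c)] The sum of $\omega(U)$ over all dense $U$ is at most $e^{o(n)}$.
\end{itemize}
\end{claim}
\begin{proof}
For (a), let $v=v(U)$. By \eqref{eq:nu}, \eqref{eq:components} and $p_E\ge n^{-2/\Delta}$,
\[\omega(U)\le(e\Delta)^vn^{\kappa(U)-\partial(U)/\Delta}\le(e\Delta)^vn^{v/m-\partial(U)/(\Delta(\Delta+1))}\le\lambda^v.\]

For (b), the string encoding $J$ has length $\Delta v$ and at most $\beta v$ zeros, and there are at most $(e\Delta/\beta)^{\beta v}=e^{\tau v}$ such strings. Every copy of $J$ in $F$ is dense, so we can greedily find $j\ge N(J,F)/(ve^{\tau v})$ vertex-disjoint copies. Their union $U$ satisfies
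\[1\le p_E^{|U|}N(U,K_n)\le\big(p_E^{|J|}N(J,K_n)\big)^j/j!.\]
Thus $p_E^{|J|}N(J,K_n)\ge j/e$, and $\omega(J)\le eN(J,F)/j\le ev\,e^{\tau v}$.

For (c), a graph $U\sub F$ is determined by one vertex from each component together with the $\partial(U)$ pairs $(u,f)$ in which $u$ is a vertex of $U$ and $f\in F\sm U$ is an edge at $u$. If $U$ is dense, then these are subsets of size $o(n)$ of fixed sets of size $O(n)$. So there are at most $e^{o(n)}$ dense graphs, and each has $\omega(U)\le N(U,F)\le e^{o(n)}$.
\end{proof}

A graph $U$ attaining the maximum that defines $p_E$ has $\omega(U)=N(U,F)\ge1$. By (a) it is dense, so $|U|\to\infty$. If $p\le(1-\ep)p_E$, then the expected number of copies of $U$ in $G_{n,p}$ is at most $(1-\ep)^{|U|}=o(1)$. This proves the second assertion of the theorem.

For the first assertion, fix a small $\xi>0$, and put $q=e^{4\xi}p_E$ and $a=1-e^{-\xi}$. Then $\nu(U)q^{-|U|}\le\omega(U)e^{-2\xi v(U)}$. Let $A\sub F$ be non-empty. By Claim~\ref{cl:graphs}(a) and (c), the graphs $U$ with $v(U)>an$ contribute at most
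\[2^{\Delta n}\lambda^{an}+e^{o(n)-2\xi an}=e^{-\Omega(n)}\]
to $\Lambda_q(A)$.

If $v=v(U)\le an$, then $(n)_v\ge(e^{-\xi}n)^v$. Also $\emb(U,F)\le\prod_J\emb(J,F)\le n^v\prod_J\nu(J)$, with the products over the components of $U$. Hence $\omega(U)\le e^{\xi v}\prod_J\omega(J)$. These graphs $U$ therefore contribute at most $e^\Sigma$ to $\Lambda_q(A)$, where by Claim~\ref{cl:graphs}(a) and (b),
\[\Sigma:=\sum_{J\sub A\text{ connected}}\omega(J)e^{-\xi v(J)}\le2|A|\Big(\sum_{v\ge2}(2^\Delta\lambda)^v+\sum_{v\ge\Omega(m)}ev\,e^{(2\tau-\xi)v}\Big)=o\Big(\frac{|A|}{\log^2n}\Big).\]
The last step uses $m/\log\log n\to\infty$.

We have shown that $\Lambda_q(A)\le\exp(|A|/\log^2n)$ for large $n$, and by symmetry this holds whenever $d(A)>0$. So $\cH$ is $(q;\del,\ldots,\del)$-smooth with $\del=\log^{-2}n$ and $k=O(\log n)$. Apply Theorem~\ref{thm:main} with $\xi$ in place of $\ep$ and with $\eta=1/n$. The right side of \eqref{eq:main} is $(1+\xi+o(1))e^{4\xi}p_E$, which is less than $(1+\ep)p_E$ if $\xi$ is small enough.
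\end{proof}

\section{Concluding Remarks}\label{sec:con}
The next example shows that when the $\del_i$ are equal, the leading term of Theorem~\ref{thm:main} cannot be lowered and a further term of order $q\sum\del_i$ is needed.

\begin{prop}\label{prop:tight}
For every $D>0$ there is a sequence of $r$-uniform hypergraphs which are $(q;\del,\ldots,\del)$-smooth of order $1$, with $r\to\infty$, $q\to0$ and $\del\log r\to D$, such that for $p=(1+D/6)q$ the set $W_p$ contains an edge with probability $o(1)$.
\end{prop}
\begin{proof}
Let $b=1$ if $D\ge2$, and let $b=\lceil e/D\rceil\le5/D$ otherwise. In both cases $(1+D/6)^b<bD$. Take $M$ disjoint blocks, each made of $N$ disjoint sets of size $b$, and form an edge by choosing one of these sets from every block. Thus $r=Mb$. If $A$ lies in a single block with sets $T_1,\ldots,T_N$, then convexity gives
\[\Lambda_q(A)=1+\frac1N\sum_j\big((1+1/q)^{|A\cap T_j|}-1\big)\le1+\del|A|,\qquad\del:=\frac{(1+1/q)^b}{bN}.\]
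Multiplying over the blocks, we get $\Lambda_q(A)\le e^{\del|A|}$ for all $A$.

Now let $M\to\infty$, with $q=1/M$ and $N=\lceil(1+1/q)^b(\log M)/(bD)\rceil$. Then $\del\log r\to D$, and $Np^b\le(1-c)\log M$ for some constant $c>0$ and all large $M$. So the probability of containing an edge is $(1-(1-p^b)^N)^M=o(1)$.
\end{proof}

The same construction shows that the error term in Corollary~\ref{cor:Spiro} has the right form. With $b=1$ and $M=2^\ell$, the hypergraph is $(1/N)$-spread, and hence $(q;2^\ell,\ldots,2,1)$-spread for $q=4/N$ by \cite[Proposition 1.2(b)]{Spiro}. For large $N$, a random set of $C\ell q|V|$ vertices misses a given block with probability $e^{-O(C\ell)}$.

Two gaps remain. The first is the factor $\log\log(16/\del)$ in \eqref{eq:main}. It arises only because the set $A_Z$ in Lemma~\ref{lem:main} need not lie in an edge, and we have removed it only for smoothness of bounded order. The second is the dependence on $\ep$. For bounded order and $D=\sum_{i=0}^k\del_i$, optimizing \eqref{eq:mainS} bounds the threshold by $(1+O(\sqrt D+D))q$, while Proposition~\ref{prop:tight} gives examples with threshold at least $(1+\Omega(D))q$. It would be interesting to know whether every $(q;\del_0,\ldots,\del_k)$-smooth hypergraph has threshold at most $(1+O(D))q$, which would close both gaps.

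\end{document}
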